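\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{Infinitely many stable limit cycles and strange attractors
in SIRS epidemic models with nonlinear incidence rate
and disease-induced death}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu, Tang and Zeng recently obtained five limit cycles in the SIRS model with
incidence rate $\frac{kI^pS}{1+\alpha I^q}$. Like earlier counts, theirs
assumes that the infection is never fatal, which makes the model planar. We
drop this assumption and prove that, for every smooth incidence rate
$kf(I)S$, the maximal number of stable limit cycles is either zero or
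infinite. If $f(I)/I$ is nonincreasing, every solution converges to an
equilibrium. In all other cases, suitable constant parameters give infinitely
many coexisting stable limit cycles. Horseshoes then occur on an open set of
parameters, and strange attractors with SRB measures on a set that is not
Lebesgue null. The disease-induced death rate can be an arbitrarily small
fraction of the natural one. For the incidence rate above, the second
alternative holds exactly when $p>1$. The proof needs no computer. It locates
an inclination-flip homoclinic orbit in a quadratic system that governs the
model near a Bogdanov--Takens point. It also applies to the incidence rate
$kI^pS^n$ and to mass action with saturated treatment.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{Sec-1}

Compartmental models are the standard means of asking whether an infection
settles at an endemic level or returns in waves~\cite{AM,Heth}. When immunity
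is temporary, one divides the population into susceptible, infective and
recovered classes of sizes $S(t)$, $I(t)$ and $R(t)$, and obtains the SIRS
model
\begin{equation}\label{SIRS}
\left\{
\begin{aligned}
\dot S&=\Lambda-dS-kf(I)S+\delta R,\\
\dot I&=kf(I)S-(d+\mu+\nu)I,\\
\dot R&=\mu I-(d+\delta)R.
\end{aligned}
\right.
\end{equation}
Its six positive constants are the rates of recruitment ($\Lambda$), natural
death ($d$), transmission ($k$), recovery ($\mu$), loss of immunity
($\delta$) and disease-induced death ($\nu$). Throughout, $f$ is continuous on
$[0,\infty)$, vanishes at $0$, and is positive and $C^\infty$ on $(0,\infty)$.

Mass action corresponds to $f(I)=I$. Capasso and Serio~\cite{CS} used
$I/(1+\alpha I)$ to account for protective behavior, and Liu, Levin and
Iwasa~\cite{LLI} proposed the family
\begin{equation}\label{LLI}
f(I)=\frac{I^p}{1+\alpha I^q},\qquad p>0,\quad q\ge0,\quad \alpha\ge0 .
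\end{equation}

Most work on the oscillations caused by such functions takes $\nu=0$. The
total population $N=S+I+R$ then tends to $\Lambda/d$, and the dynamics is
planar. For \eqref{LLI}, Hu et al.~\cite{Hu} excluded limit cycles when
$p\le1$, and found Hopf and Bogdanov--Takens (BT) bifurcations when $p>1$.
Ruan and Wang~\cite{RW} and Tang et al.~\cite{Tang} obtained two limit cycles
for $p=q=2$. Three were found for other incidence functions
in~\cite{Lu,WCL}; see also~\cite{WW}. Cui and Zhao~\cite{CZ} showed that the
BT points for \eqref{LLI} have codimension at most two. Most recently, Yu,
Tang and Zeng~\cite{YTZ} certified a weak focus of order five, and with it
five limit cycles, at $p\approx1.027$, $q\approx3.285$. They conjectured that
no Hopf point of the planar model yields more.

Behind these counts lie two questions. How many different stable epidemic
oscillations can one population support? Can nonlinear incidence produce
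irregular epidemics in a constant environment? Chaos has been proved for
seasonally forced models~\cite{GP,BRR,CR} and observed numerically in unforced
models with several strains~\cite{AKS}. We know of no proof of chaos for the
autonomous system \eqref{SIRS}.

The aim of this paper is to answer both questions for \eqref{SIRS} with
$\nu>0$, for every $f$. We call a smooth arc of parameters, indexed by
$\kappa\in[1,3]$, a \emph{chaotic arc} if the following hold in the open
positive octant.
\begin{enumerate}
\item[(C1)] For some $\kappa$, a hyperbolic periodic orbit has a transverse
homoclinic orbit. Thus the flow has a horseshoe, infinitely many periodic
orbits and positive topological entropy.
\item[(C2)] For all $\kappa$ in a residual subset of some open interval, the
flow has infinitely many hyperbolic attracting limit cycles.
\item[(C3)] For a set of $\kappa$ of positive Lebesgue measure, the flow has a
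strange attractor. By this we mean that a Poincar\'e map has an ergodic
Sinai--Ruelle--Bowen (SRB) measure with one positive and one negative Lyapunov
exponent.
\end{enumerate}
A measure as in (C3) describes the long-term statistics of a set of initial
states of positive volume~\cite{Young}.

Our main theorem is the following. Its two parts are proved in
Sections~\ref{Sec-3} and~\ref{Sec-5}.

\begin{theorem}\label{Thm1}
Let $f$ be as above.
\begin{enumerate}
\item[{\rm(i)}] If $f(I)/I$ is nonincreasing, then for every choice of
positive parameters all nonnegative solutions of \eqref{SIRS} with $I(0)>0$
converge to the same equilibrium.
\item[{\rm(ii)}] Otherwise, for every $\delta>0$ and every sufficiently small
$d>0$, system \eqref{SIRS} has a chaotic arc of positive parameters
$(\Lambda,k,\mu,\nu)$. As $d\to0$, the quantities $\Lambda/d$, $k$ and $\mu$
on this arc tend to positive limits, and $\nu=O(d^3)$.
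\end{enumerate}
In case {\rm(ii)}, the six-dimensional parameter space contains a nonempty
open set with horseshoes and, for each $n$, a nonempty open set with at least
$n$ stable limit cycles. The parameters with a strange attractor do not form a
Lebesgue null set.
\end{theorem}

\begin{corollary}\label{Cor1}
For the incidence function \eqref{LLI}, case {\rm(i)} holds if $p\le1$ and
case {\rm(ii)} holds if $p>1$, whatever $q$ and $\alpha$ are. Moreover, let
$\alpha,q>0$, and let $\mu,\delta>0$ be prescribed with
\begin{equation}\label{range}
p-1-q<\frac{\delta(\mu+\delta)}{\mu^2}<p-1 .
\end{equation}
Then for every sufficiently small $d>0$ there is a chaotic arc along which
only $\Lambda$, $k$ and $\nu$ vary, with $\nu=O(d^3)$.
\end{corollary}

For $p=q=2$, condition \eqref{range} holds whenever $\mu\ge2\delta$. It also
holds for the values of $p,q,\mu,\delta$ in the five-cycle example
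of~\cite{YTZ}.

Part (i) is a Lyapunov argument of a known kind~\cite{Kor,LOK,LYXL}, included
to show that the criterion is sharp. The new result is part (ii). It follows
from Theorem~\ref{Thm2}, which applies to BT points of SIRS models with
general incidence and recovery terms. The mechanism is an inclination flip of
a homoclinic orbit. Homburg, Kokubu and Krupa~\cite{HKK} and
Naudot~\cite{Nau} showed that such flips can create horseshoes and strange
attractors. The strategy of finding a homoclinic configuration in the
unfolding of a singularity is that of~\cite{DKO,IR}, and chaos caused by slow
drift near a planar homoclinic loop is known from bursting models~\cite{Ter}.
Our contribution is to prove that a nondegenerate, dissipative flip occurs
with the signs that the epidemic model imposes, and that it does so for every
$f$ not covered by (i).

Section~\ref{Sec-2} rescales the model near a BT point, and
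Section~\ref{Sec-3} proves the stability statement. Section~\ref{Sec-4}
collects what we need about return maps close to the quadratic family.
Section~\ref{Sec-5} constructs the flip and proves the main theorem.
Section~\ref{Sec-6} treats particular incidence and treatment functions, and
Section~\ref{Sec-7} discusses what remains open.

\section{Dimensionless model near a BT point}\label{Sec-2}

It costs nothing to work with the more general system
\begin{equation}\label{Gen}
\left\{
\begin{aligned}
\dot S&=\Lambda-dS-g(S,I;\sigma)+\delta R,\\
\dot I&=g(S,I;\sigma)-h(I;\sigma)-(d+\nu)I,\\
\dot R&=h(I;\sigma)-(d+\delta)R.
\end{aligned}
\right.
\end{equation}
Here $\delta>0$ is fixed, $\sigma$ is a real parameter, and $g,h$ are
$C^\infty$ for $S,I>0$. Suppose that $g=h>0$ and $g_S>0$ at a point
$(S_*,I_*;\sigma_*)$ with $S_*,I_*>0$. Near this point the equation $g=h$
defines $S=\mathcal S(I;\sigma)$. When $\Lambda=d=\nu=0$, the population $N$
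is constant, and the nearby equilibria are given by
\[
N=\mathcal N(I;\sigma):=\mathcal S(I;\sigma)+I+\frac{h(I;\sigma)}{\delta}.
\]
Put $N_*=\mathcal N(I_*;\sigma_*)$. Our hypothesis is the following.
\begin{enumerate}
\item[(H)] At $(I_*;\sigma_*)$ we have $\mathcal N_I=0$ and
$\mathcal N_{II}\ne0$. Along the curve of folds $\mathcal N_I=0$, which is
then parametrized by $\sigma$, the function
\[
{\rm Tr}=\frac{g_S\,h_I}{\delta}-\delta
\]
has a simple zero at $\sigma_*$.
\end{enumerate}
The proof below shows that ${\rm Tr}$ is the trace of the planar Jacobian at
the fold. Thus (H) describes a BT point
${\rm E}_*=(S_*,I_*,h(I_*;\sigma_*)/\delta)$ of the model without births and
deaths. Near it, \eqref{Gen} reduces to the quadratic system
\begin{equation}\label{Lim}
\dot x=y,\qquad \dot y=x-x^2+z-Ay,\qquad \dot z=-Bx-Dz .
\end{equation}

\begin{proposition}\label{Prop-red}
Assume {\rm(H)}. Let $(A,B,D)$ range over a compact set on which $B,D>0$, and
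let $(x,y,z)$ range over a bounded set. For small $\eta>0$ there are
parameter values
\[
d=\eta D,\qquad 0<\nu=O(\eta^3),\qquad \sigma=\sigma_*+O(\eta),\qquad
\Lambda=d\,\bigl(N_*+O(\eta)\bigr),
\]
and coordinates $(x,y,z)$ on a region within $O(\eta)$ of ${\rm E}_*$, all
smooth in $(A,B,D,\eta)$, with the following property. In the time $\eta t$,
system \eqref{Gen} becomes \eqref{Lim} with a term $\eta\mathcal R$ added to
the second equation, where $\mathcal R$ is a smooth function of
$(x,y,z,A,B,D,\eta)$ up to $\eta=0$.
\end{proposition}

\begin{proof}
In the variables $(I,R,N)$ the system is
\[
\begin{aligned}
\dot I&=F_1:=g(N-I-R,I)-h(I)-(d+\nu)I,\\
\dot R&=F_2:=h(I)-(d+\delta)R,\\
\dot N&=\Lambda-dN-\nu I .
\end{aligned}
\]
Since $\partial_RF_1=-g_S\neq0$, we may replace $R$ by $Z=F_1$. Then
\[
\dot I=Z,\qquad \dot Z=\Phi(I,Z,N;\sigma,d,\nu)+g_S\dot N,\qquad
\Phi=Z\,\partial_IF_1-g_SF_2 .
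\]
Let $d=\nu=0$ for the moment. On $Z=0$ we have
$\Phi=\delta g_S\,(N-\mathcal N)$. At an equilibrium,
\[
\Phi_Z=\partial_IF_1-\delta=-g_S(1+\mathcal S_I)-\delta .
\]
At a fold this equals ${\rm Tr}$, because $1+\mathcal S_I=-h_I/\delta$ there.
Define two constants by evaluating at the BT point:
\[
c_1=\Phi_N=\delta g_S>0,\qquad
c_2=-\tfrac12\Phi_{II}=\tfrac12\delta g_S\,\mathcal N_{II}\ne0 .
\]
By the implicit function theorem, the equations $\Phi=\Phi_I=0$ on $Z=0$ have
a smooth solution $(I_1,N_1)$ for $(\sigma,d,\nu)$ near $(\sigma_*,0,0)$. Let
$\tau(\sigma,d,\nu)$ be the value of $\Phi_Z$ there, so that
$\tau(\sigma,0,0)={\rm Tr}$.

Set $d=\eta D$ and $\nu=\eta^3B/c_1$. By (H), the equation $\tau=-\eta A$
determines $\sigma=\sigma_*+O(\eta)$ smoothly. Introduce
\[
I=I_1+\frac{\eta^2}{c_2}\Bigl(x-\frac12\Bigr),\qquad
Z=\frac{\eta^3}{c_2}\,y,\qquad
N=N_1+\frac{\eta^4}{c_1c_2}\Bigl(z+\frac14\Bigr),
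\]
and let $\Lambda$ be the value of $dN+\nu I$ at $x=z=0$. In the time
$\eta t$, the first and third equations of \eqref{Lim} then hold exactly. In
the original time, $\dot N=O(\eta^5)$, and Taylor's formula gives
\[
\begin{aligned}
\dot Z&=c_1(N-N_1)-c_2(I-I_1)^2-\eta AZ+O(\eta^5)\\
&=\frac{\eta^4}{c_2}\,(x-x^2+z-Ay)+O(\eta^5).
\end{aligned}
\]
The expression for $\dot Z$ is smooth in $(x,y,z,A,B,D,\eta)$ near $\eta=0$.
Hence the remainder is $\eta^5$ times a smooth function.
\end{proof}

The inequalities $B>0$ and $D>0$ say that the two death rates are positive.
We must therefore find chaos in \eqref{Lim} within this quadrant.

\section{Stability analysis when $f(I)/I$ is nonincreasing}\label{Sec-3}

\begin{proof}[Proof of Theorem~\ref{Thm1}{\rm(i)}]
Put $\gamma=d+\mu+\nu$. The solutions under consideration are bounded, and
$I(t)\ge I(0)e^{-\gamma t}>0$. The function $\phi(I)=I/f(I)$ is nondecreasing
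and extends continuously to $I=0$. With $\psi(I)=I+\gamma\phi(I)/k$, the
system reads
\[
\dot I=kf(I)\bigl[N-R-\psi(I)\bigr],\qquad \dot R=\mu I-(d+\delta)R,\qquad
\dot N=\Lambda-dN-\nu I .
\]
The function
\[
\Psi(I)=\psi(I)+\frac{\mu I}{d+\delta}-\frac{\Lambda-\nu I}{d}
\]
increases strictly to $+\infty$. Let $\bar I$ be its positive zero if
$\Psi(0)<0$, and let $\bar I=0$ otherwise. In both cases
$(I-\bar I)\Psi(\bar I)\ge0$ for $I>0$. Together with
$\bar R=\mu\bar I/(d+\delta)$ and $\bar N=(\Lambda-\nu\bar I)/d$, the value
$\bar I$ gives an equilibrium. Define
\[
L=\int_1^I\frac{j-\bar I}{kf(j)}\,dj+\frac{(R-\bar R)^2}{2\mu}
+\frac{(N-\bar N)^2}{2\nu}.
\]
This function is bounded below; for $\bar I=0$ this holds because $\phi$ is
bounded near $0$. The mixed terms in its derivative cancel, leaving
\[
\dot L=-(I-\bar I)\bigl[\psi(I)-\psi(\bar I)+\Psi(\bar I)\bigr]
-\frac{d+\delta}{\mu}(R-\bar R)^2-\frac d\nu(N-\bar N)^2 .
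\]
The first term is at most $-(I-\bar I)^2$. Hence $I-\bar I$, $R-\bar R$ and
$N-\bar N$ are square integrable on $[0,\infty)$. Their derivatives are
bounded, so they tend to zero.
\end{proof}

\section{Return maps close to the quadratic family}\label{Sec-4}

We use two known results. The first is due to Newhouse~\cite{New} and
Robinson~\cite{Rob}; see also~\cite{PT}.

\begin{lemma}\label{Lem-N}
Consider a smooth one-parameter family of surface diffeomorphisms. Suppose
that at $\kappa=\kappa_0$ a saddle fixed point, with Jacobian of modulus less
than one, has a quadratic homoclinic tangency that unfolds with nonzero speed.
Then arbitrarily near $\kappa_0$ there is an open interval in which a residual
set of parameters gives infinitely many hyperbolic periodic sinks. These sinks
can be found in any given neighborhood of the closure of the orbit of tangency.
\end{lemma}

The second is a special case of the main theorem of Wang and
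Young~\cite[Section~1]{WY}. Condition (a) places $F_{\kappa_*}$ in their class
of Misiurewicz maps; see~\cite{WY1}.

\begin{lemma}\label{Lem-WY}
Let $F_\kappa$, for $\kappa$ near $\kappa_*$, be a smooth family of functions
on a compact interval $\mathcal I$, with
$F_\kappa(X)+Y\in\operatorname{int}\mathcal I$ for $X\in\mathcal I$ and
$|Y|\le Y_0$. Assume the following.
\begin{enumerate}
\item[{\rm(a)}] $F_{\kappa_*}$ has negative Schwarzian derivative, only
repelling periodic orbits, and a single critical point, which is
nondegenerate. Its critical value is an iterated preimage of a fixed point.
\item[{\rm(b)}] The critical value and the continuation of this preimage have
different derivatives with respect to $\kappa$ at $\kappa_*$.
\end{enumerate}
Then every family of embeddings of $\mathcal I\times[-Y_0,Y_0]$ that is close
enough to $(F_\kappa(X)+Y,0)$, in the $C^3$ norm in $(X,Y,\kappa)$, has an SRB
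measure with a positive Lyapunov exponent for a set of $\kappa$ of positive
measure.
\end{lemma}

From now on, $F_\kappa(X)=\kappa-X^2$ and
\[
Q(X,Y,\kappa)=(\kappa-X^2+Y,\ 0),\qquad
\mathcal K=[-3,3]\times[-1,1],\qquad J=[1,3].
\]
The next argument is standard (compare~\cite{PT,MV}). We give it in the form
that we need.

\begin{proposition}\label{Prop-Q}
There is $\epsilon_*\in(0,1)$ such that every smooth family of embeddings
$P_\kappa:\mathcal K\to\mathbb R^2$ with
$\|P-Q\|_{C^3(\mathcal K\times J)}<\epsilon_*$ satisfies the analogues of
{\rm(C1)--(C3)} for maps.
\end{proposition}

\begin{proof}
For small $\epsilon_*$ we have $|\det DP_\kappa|<\frac12$. The fixed points of
$F_\kappa$ are $X_\pm=(-1\pm\sqrt{1+4\kappa})/2$.

At $\kappa=2$, the fixed point $(X_-,0)=(-2,0)$ of $Q$ has multipliers $4$ and
$0$. For $\kappa$ near $2$, its continuation for $P_\kappa$ has local unstable
and stable manifolds $Y=\psi^u(X,\kappa)$ and $X=\psi^s(Y,\kappa)$. These
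functions depend continuously on $P$ in the $C^2$ norm, including at the
noninvertible map $Q$ \cite[Appendix~1]{PT}. For $P=Q$ we have $\psi^u=0$ and
$\psi^s(0,\kappa)=X_-$.

Since $F_2(-2\cos t)=-2\cos2t$, the point $X_0=-2\cos(2^{-n-1}\pi)$ satisfies
$F_2^n(X_0)=0$ and $(F_2^n)'(X_0)\ne0$. Fix $n$ so large that $X_0$ lies in
the domain of $\psi^u$, and put
\[
\Theta(X,\kappa)=\bar X-\psi^s(\bar Y,\kappa),\qquad
(\bar X,\bar Y)=P_\kappa^{\,n+2}\bigl(X,\psi^u(X,\kappa)\bigr).
\]
For $P=Q$ we get $\Theta=F_\kappa^{n+2}(X)-X_-$. At $(X_0,2)$, therefore,
\[
\Theta=\Theta_X=0,\qquad \Theta_{XX}\ne0,\qquad
\Theta_\kappa=\frac{d}{d\kappa}\bigl(\kappa-\kappa^2-X_-\bigr)=-\frac83 .
\]
Thus $(\Theta,\Theta_X)$ has a nondegenerate zero, which persists for $P$ near
$Q$. It is a quadratic homoclinic tangency that unfolds with nonzero speed,
and its orbit lies near $[-2,2]\times\{0\}$. On one side of the tangency
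parameter there are transverse homoclinic points, which gives (C1).
Lemma~\ref{Lem-N} gives (C2).

Next, the function $F_\kappa^2(0)+X_+=\kappa-\kappa^2+X_+$ has negative
derivative on $J$, and it changes sign at some
$\kappa_*\in(\frac32,\frac85)$. There the critical orbit is
$0\mapsto\kappa_*\mapsto-X_+\mapsto X_+$, and $X_+$ has multiplier
$-2X_+<-1$. All periodic orbits are repelling, since a nonrepelling one would
attract the critical point. So (a) holds, and (b) holds because the zero
$\kappa_*$ is simple. Lemma~\ref{Lem-WY} applies with
$\mathcal I=[-\frac85,\frac85]$ and $Y_0$ small. The second exponent of the
resulting measure is negative because $|\det DP_\kappa|<\frac12$. Almost every
ergodic component is then an SRB measure as well, which gives (C3).
\end{proof}

Let $\mathcal K'=[-10,10]\times[-2,2]$. We say that a $C^4$ family of
three-dimensional vector fields, indexed by $\kappa\in J$, has
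\emph{property} (Q) if there is a $C^4$ family of embeddings of $\mathcal K'$,
transverse to the fields, with the following property. The first return map
$P_\kappa$ to $\mathcal K'$ is defined on $\mathcal K$, has continuous return
time, and satisfies $\|P-Q\|_{C^3(\mathcal K\times J)}<\epsilon_*$.

\begin{corollary}\label{Cor-Q}
Property {\rm(Q)} persists under perturbations of the family that are
$C^4$-small on a suitable compact set. A smooth family with property {\rm(Q)}
satisfies {\rm(C1)--(C3)}.
\end{corollary}

\begin{proof}
The orbit segments that define $P$ fill a compact set, and they begin and end
transversally in the interior of $\mathcal K'$. Hence $P$ changes little in
$C^3$ when the fields and the embeddings change little in $C^4$. In
particular, for a smooth family the embeddings can be taken smooth. A first
return map is an embedding, and its distinct periodic orbits give distinct
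closed orbits of the same stability type. Now apply
Proposition~\ref{Prop-Q}.
\end{proof}

\section{An inclination flip generating infinitely many stable limit cycles}
\label{Sec-5}

We now show that \eqref{Lim} has property (Q) along an arc with $B,D>0$. Put
$(A,B,D)=\varepsilon(a,1,b)$, so that
\begin{equation}\label{Eps}
\dot x=y,\qquad \dot y=x-x^2+z-\varepsilon ay,\qquad
\dot z=-\varepsilon(x+bz).
\end{equation}
We take $\varepsilon$ small and $\mathbf a=(a,b)$ near $(5,3)$. The number
$\varepsilon$ will be fixed before the parameter $\eta$ of
Section~\ref{Sec-2} is sent to zero.

\subsection{Invariant manifolds and the Melnikov function}\label{Sec-5.1}

The origin $O$ is an equilibrium of \eqref{Eps}, with characteristic equation
\begin{equation}\label{Char}
(\lambda^2+\varepsilon a\lambda-1)(\lambda+\varepsilon b)+\varepsilon=0 .
\end{equation}
Denote the roots near $1$, $-1$ and $0$ by $\lambda_u$, $-\lambda_s$ and
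$-\lambda_w$. For small $z$, define
\[
\omega=(1+4z)^{1/4},\qquad x_s(z)=\frac{1-\omega^2}{2},\qquad \xi=x-x_s(z),
\]
\[
H=\frac{y^2}{2}-\int_{x_s(z)}^x(j-j^2+z)\,dj
=\frac{y^2}{2}-\frac{\omega^2\xi^2}{2}+\frac{\xi^3}{3}.
\]
In the variables $(x,y,z)$ we have $H_z=-\xi$, and so
\begin{equation}\label{Hdot}
\dot H=\varepsilon\mathcal M,\qquad
\mathcal M=-ay^2+\xi^2+\bigl(x_s(z)+bz\bigr)\xi .
\end{equation}
For $\varepsilon=0$, each plane $z={\rm const}$ contains the saddle
$(x_s(z),0,z)$, where $H$ and its differential vanish. It also contains the
homoclinic loop $\xi=\frac32\omega^2\operatorname{sech}^2(\omega t/2)$, along
which
\begin{equation}\label{Ints}
\int_{\mathbb R}\xi\,dt=6\omega,\qquad
\int_{\mathbb R}\xi^2\,dt=6\omega^3,\qquad
\int_{\mathbb R}y^2\,dt=\frac65\,\omega^5 .
\end{equation}

Regard $\varepsilon,a,b$ as variables with zero derivative. The invariant
manifold theorems~\cite{HPS} give local center-stable and center-unstable
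manifolds $W^{cs}$ and $W^{cu}$ through $O$. They are graphs over a fixed
neighborhood in the $(x,z)$-plane, of class $C^{10}$ jointly with the
parameters. For $\varepsilon=0$ they are the unions of the local stable and of
the local unstable manifolds of the saddles. They contain the invariant curves
$W^{ss}$ and $W^u$ of $O$ that belong to $-\lambda_s$ and $\lambda_u$. These
curves also depend smoothly on the parameters, up to $\varepsilon=0$.

\begin{lemma}\label{Lem-disc}
There is a disc $\mathcal D=\{\xi^2+z^2\le r_0^2\}\subset W^{cs}$, with $r_0$
independent of the parameters, that is positively invariant for all small
$\varepsilon>0$. Within $\mathcal D$, the point $O$ is stable and attracts
every orbit.
\end{lemma}

\begin{proof}
Use $(\xi,z)$ as coordinates on $W^{cs}$. Since $O$ is an equilibrium for all
parameters,
\[
\dot\xi=-\xi\sqrt{\omega^2-\tfrac23\xi}+O\bigl(\varepsilon(|\xi|+|z|)\bigr),
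\qquad
\dot z=-\varepsilon\bigl(\xi+(b-1)z+O(z^2)\bigr).
\]
As $b$ is near $3$, on a small fixed disc we obtain
$\xi\dot\xi+z\dot z\le-\frac12\xi^2+C\varepsilon|\xi z|-\varepsilon z^2$. The
right side is negative away from $O$ when $0<\varepsilon<2/C^2$.
\end{proof}

Let $\Sigma$ be a small piece of the plane $y=0$ around $(\frac32,0,0)$, with
coordinates $(z,H)$. Extend $W^{cu}$ forward, and $\mathcal D$ backward, along
the loop in the plane $z=0$ until they reach $\Sigma$. For $\varepsilon=0$
both lie in $\{H=0\}$. Their traces on $\Sigma$ therefore have the form
$H=\varepsilon K^u(z;\varepsilon,\mathbf a)$ and
$H=\varepsilon K^s(z;\varepsilon,\mathbf a)$, with $K^u,K^s$ of class $C^9$.
Put $\Delta=K^u-K^s$. The next lemma is a Melnikov computation of the type
in~\cite{WH}.

\begin{lemma}\label{Lem-M}
At $\varepsilon=0$,
\begin{equation}\label{Mel}
\begin{aligned}
\Delta&=6\omega\Bigl[\frac{1+\omega^2}{2}+bz-\frac a5\,\omega^4\Bigr]\\
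&=6\omega\Bigl[\Bigl(1-\frac a5\Bigr)+\Bigl(1+b-\frac{4a}5\Bigr)z-z^2
+O(z^3)\Bigr].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
View the extended $W^{cu}$ as a manifold in the product of phase space and
parameter space. On it, $H$ vanishes where $\varepsilon=0$, so
$K=H/\varepsilon$ is of class $C^9$. By \eqref{Hdot}, $\dot K=\mathcal M$ for
$\varepsilon\ne0$, and by continuity also for $\varepsilon=0$. At a saddle of
the unperturbed system the differential of $H=\varepsilon K$ vanishes, so
$K=0$ there. Hence $K^u=\int_{-\infty}^0\mathcal M\,dt$ at $\varepsilon=0$,
the integral being taken along the loop. In the same way,
$K^s=-\int_0^{\infty}\mathcal M\,dt$. Now use \eqref{Ints} and
$\omega^2=1+2z-2z^2+O(z^3)$.
\end{proof}

The function \eqref{Mel} has a double zero at $z=0$ exactly when
$(a,b)=(5,3)$. This point satisfies the required sign condition $b>0$.

\subsection{The homoclinic orbit and its eigenvalues}\label{Sec-5.2}

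Let $z^u(\varepsilon,\mathbf a)=O(\varepsilon)$ be the $z$-coordinate of the
point where $W^u$ first meets $\Sigma$. Write $\Delta_j$ for the value of
$\partial_z^j\Delta$ at $z=z^u$, and put
\[
\rho=\lambda_s/\lambda_u,\qquad \theta=\lambda_w/\lambda_u .
\]

\begin{proposition}\label{Prop-flip}
There are $\varepsilon>0$ and $\mathbf a_0$ near $(5,3)$ at which the
following hold.
\begin{enumerate}
\item[{\rm(1)}] $\Delta_0=\Delta_1=0$, $\Delta_2\ne0$ and
$\det\bigl[\partial(\Delta_0,\Delta_1)/\partial(a,b)\bigr]\neq0$.
\item[{\rm(2)}] The branch of $W^u$ that leaves $O$ with $x>0$ is a homoclinic
orbit, and it does not return along $W^{ss}$.
\item[{\rm(3)}] $0<3\theta<1<\rho<2-2\theta$.
\item[{\rm(4)}] The eigenvalues at $O$ are nonresonant. That is, none of them
is a combination of the three with nonnegative integer coefficients of sum at
least two.
\end{enumerate}
\end{proposition}

\begin{proof}
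(1) At $\varepsilon=0$, formula \eqref{Mel} gives $\Delta_0=6(1-a/5)$ and
$\Delta_1=6(2+b-a)$. At $(5,3)$ both vanish, their Jacobian determinant is
$-36/5$, and $\Delta_2=-12$. The implicit function theorem yields a $C^8$
curve $\mathbf a_0(\varepsilon)=(5,3)+O(\varepsilon)$ along which (1) holds.
We work on this curve.

(2) Since $\Delta_0=0$, the branch enters $\mathcal D$. By
Lemma~\ref{Lem-disc} it stays there and tends to $O$. Up to its entry into
$\mathcal D$ it has $x>0$: it first lies on the local unstable curve, and then
follows the unperturbed loop for a bounded time.

Suppose that it returns along $W^{ss}$. This invariant curve crosses
$\mathcal D$ and is $C^1$-close to $\{z=0\}$, so $x$ vanishes on it only at
$O$. The orbit lies on it from the time of entry. Hence $x(t)>0$ for all $t$.
By the third equation of \eqref{Eps},
\[
e^{\varepsilon bt}z(t)=-\varepsilon\int_{-\infty}^te^{\varepsilon bs}x(s)\,ds .
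\]
The right side is negative and decreasing. The left side tends to zero as
$t\to\infty$, because $z=O(e^{-\lambda_st})$ and $\lambda_s>\varepsilon b$.
This is a contradiction.

(3) Equation \eqref{Char} gives, up to terms $O(\varepsilon^2)$,
\[
\lambda_u=1-3\varepsilon,\qquad \lambda_s=1+3\varepsilon,\qquad
\lambda_w=2\varepsilon,\qquad \rho=1+6\varepsilon,\qquad \theta=2\varepsilon .
\]
So (3) holds for all small $\varepsilon>0$.

(4) A resonance is a relation $n_1=n_2\rho+n_3\theta$ with integers
$n_j\ge-1$, not all zero, of which at most one is negative. The case
$(n_2,n_3)=(0,0)$ is impossible. So is $(n_2,n_3)=(-1,3)$, since
$3\theta-\rho<0$. For small $\varepsilon$, the derivatives along our curve
satisfy $\theta'>0$ and $2<\rho'/\theta'<4$. Thus $n_2\rho'+n_3\theta'\neq0$
in every remaining case, and each relation holds for at most one
$\varepsilon$. Choose $\varepsilon$ outside this countable set.
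\end{proof}

From here on $\varepsilon$ is fixed, and $\mathbf a$ varies near
$\mathbf a_0$.

\subsection{Nondegeneracy and unfolding rank}\label{Sec-5.3}

We use Sternberg's theorem with parameters~\cite{Tak,IY}. It states that if a
smooth family of vector fields has a hyperbolic, nonresonant equilibrium at
one parameter value, then for each finite $\ell$ the nearby members of the
family are linear in local coordinates that are $C^\ell$ jointly with the
parameters. By Proposition~\ref{Prop-flip}(4), we obtain $C^{10}$ coordinates
near $O$ in which
\begin{equation}\label{Lin}
\dot u=\lambda_uu,\qquad \dot v=-\lambda_sv,\qquad \dot w=-\lambda_ww .
\end{equation}

The tangent plane of $W^{cu}$ at $O$ is invariant under the linearization and
close to its position for $\varepsilon=0$. It is therefore the plane $v=0$. By
Proposition~\ref{Prop-flip}(2), the homoclinic orbit returns with $w\neq0$.
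After reflecting and rescaling the three axes, we may thus assume the
following.
\begin{itemize}
\item The chart contains the cube $[-2,2]^3$, in which $W^{cu}$ is a graph
$v=\chi(u,w;\mathbf a)$ with $|\chi|\le1$.
\item At $\mathbf a_0$, the homoclinic orbit leaves through $(1,0,0)$ and
makes its final approach through a point $(0,v_0,1)$ with $|v_0|<1$.
\end{itemize}
Let $\Sigma^{\rm out}\subset\{u=1\}$ and $\Sigma^{\rm in}\subset\{w=1\}$ be
small sections at these two points. The flow along the homoclinic orbit
defines a local diffeomorphism from $\Sigma^{\rm out}$ to $\Sigma^{\rm in}$,
which we write as
\[
(v,w)\longmapsto(\bar u,\bar v)=\bigl(U(v,w;\mathbf a),\,V(v,w;\mathbf a)\bigr).
\]

\begin{lemma}\label{Lem-U}
At $(v,w;\mathbf a)=(0,0;\mathbf a_0)$,
\[
U=U_w=0,\qquad U_v\ne0,\qquad U_{ww}\ne0,\qquad
\det\frac{\partial(U,U_w)}{\partial(a,b)}\ne0 .
\]
\end{lemma}

\begin{proof}
For $0<u<1$, the orbit of the point $(u,\chi(u,\pm1),\pm1)$ stays in $W^{cu}$
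and reaches $(1,u^\rho\chi(u,\pm1),\pm u^\theta)$. Consequently,
\begin{equation}\label{flat}
|\chi(1,w)|\le|w|^{\rho/\theta}\le|w|^3\qquad\text{for } |w|<1 .
\end{equation}
The flow carries the curve $v=\chi(1,w)$ in $\Sigma^{\rm out}$ to the curve
$H=\varepsilon K^u$ in $\Sigma$. Let $\hat z(w;\mathbf a)$ be the
$z$-coordinate of the image point. Then $\hat z(0;\mathbf a)=z^u$ and
$\hat z_w\ne0$.

By Lemma~\ref{Lem-disc}, the flow from $\Sigma$ to $\Sigma^{\rm in}$ carries
the curve $H=\varepsilon K^s$ to the line $u=0$. Thus $\bar u$, as a function
on $\Sigma$, equals $H-\varepsilon K^s$ times a nonvanishing factor. Together
with \eqref{flat}, this gives
\[
U(0,w;\mathbf a)=E(w;\mathbf a)\,
\Delta\bigl(\hat z(w;\mathbf a);\varepsilon,\mathbf a\bigr)+O(|w|^3),
\qquad E\ne0 .
\]
At $v=w=0$ we therefore have $U=E\Delta_0$ and
$U_w=E_w\Delta_0+E\hat z_w\Delta_1$ for all $\mathbf a$ near $\mathbf a_0$. At
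$\mathbf a_0$ we also have $U_{ww}=E\hat z_w^{\,2}\Delta_2$.
Proposition~\ref{Prop-flip}(1) now gives every claim except $U_v\ne0$. That
one holds because $(U,V)$ is a local diffeomorphism and $U_w=0$.
\end{proof}

The equality $U_w=0$ is the inclination-flip condition. The lemma says that
the flip is quadratic and that $(a,b)$ unfold it with full rank.

\subsection{Rescaling of the return map}\label{Sec-5.4}

The next step is in the spirit of~\cite{Nau}. We give a full proof because we
need the particular limit $Q$.

\begin{proposition}\label{Prop-arc}
System \eqref{Lim} has property {\rm(Q)} along a smooth arc
$\kappa\mapsto(A,B,D)$ on which $B,D>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem-U}, the function $w\mapsto U(0,w;\mathbf a)$ has a unique
critical point $c$ near $0$. Let $m$ be its critical value. The same lemma
shows that $(m,c)$ are local coordinates in the parameter plane, vanishing at
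$\mathbf a_0$. By Taylor's formula,
\[
U=m+(w-c)^2\,\Gamma(w;m,c)+v\,\Omega(v,w;m,c),
\]
where $\Gamma$ and $\Omega$ are at least $C^4$, and their values $\Gamma_0$
and $\Omega_0$ at the origin are nonzero. By \eqref{Lin}, the first return map
to $\Sigma^{\rm in}$ is, for small $u>0$,
\begin{equation}\label{Ret}
\begin{aligned}
\bar u&=m+(u^\theta-c)^2\,\Gamma(u^\theta;m,c)
+vu^\rho\,\Omega(vu^\rho,u^\theta;m,c),\\
\bar v&=V(vu^\rho,u^\theta;m,c).
\end{aligned}
\end{equation}
The exponents $\rho,\theta$ depend on $(m,c)$. Let $\rho_0,\theta_0$ be their
values at $(0,0)$. All limits below are taken as $c\to0^+$.

\smallskip
\noindent\textbf{Step 1: a fixed point with $u^\theta=c$.}
Put $u=c^{1/\theta(m,c)}$ and consider the map
\[
(m,v)\longmapsto\bigl(u-vu^\rho\,\Omega(vu^\rho,c;m,c),\
V(vu^\rho,c;m,c)\bigr).
\]
It converges uniformly to $(0,V(0,0;m,0))$. If $m_0>0$ is small, it therefore
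sends the rectangle $|m|\le m_0$, $|v-v_0|\le1$ into itself for all small $c$.
Brouwer's theorem gives a fixed point $(m_c,v_c)$, and necessarily
$(m_c,v_c)\to(0,v_0)$. Let $\rho_c,\theta_c$ be the exponents at $(m_c,c)$,
and let $u_c=c^{1/\theta_c}$. Then $(u_c,v_c)$ is a fixed point of \eqref{Ret}
for the parameters $(m_c,c)$.

\smallskip
\noindent\textbf{Step 2: removal of the singular powers.}
For $\mathbf t=(t_1,t_2,t_3)$ with $|\mathbf t|\le\frac12$, set
\[
u=u_c(1+t_1),\qquad v=v_c+t_2,\qquad m=m_c+u_ct_3 .
\]
Since $u_c\log u_c\to0$, the factors $u_c^{\theta-\theta_c}$ and
$u_c^{\rho-\rho_c}$ tend to $1$ in $C^3$ as functions of $\mathbf t$. In
particular, all arguments of $\Gamma$, $\Omega$ and $V$ in \eqref{Ret} tend to
zero in $C^3$. Hence, in $C^3$,
\[
\begin{gathered}
G_1:=\frac{u^\theta}{c}\to(1+t_1)^{\theta_0},\qquad
G_2:=\frac{vu^\rho\,\Omega}{\Omega_0\,u_c^{\rho_c}}
\to(v_0+t_2)(1+t_1)^{\rho_0},\\
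G_3:=V\to v_0,\qquad \Gamma\to\Gamma_0 .
\end{gathered}
\]
Moreover, $G_1(0)=1$, and $G_1$ does not depend on $t_2$.

\smallskip
\noindent\textbf{Step 3: magnification.}
Define
\[
s_1=-\frac{u_c}{\theta_0^2\,\Gamma_0\,c^2},\qquad
s_2=\frac{s_1\,u_c^{1-\rho_c}}{\Omega_0}.
\]
Up to constant factors, these are $u_c^{1-2\theta_c}$ and
$u_c^{2-2\theta_c-\rho_c}$. By Proposition~\ref{Prop-flip}(3), the numbers
$s_1$, $s_2$ and $s_1/s_2$ all tend to zero. Substitute
$\mathbf t=(s_1X,\,s_2Y,\,s_1\kappa)$, and subtract the fixed point equations
of Step~1 from \eqref{Ret}. The return map becomes
\begin{equation}\label{Resc}
\begin{aligned}
\bar X&=\kappa-\frac{\Gamma}{\theta_0^2\,\Gamma_0}
\Bigl(\frac{G_1(\mathbf t)-1}{s_1}\Bigr)^2
+\frac{G_2(\mathbf t)-G_2(0)}{s_2},\\
\bar Y&=\frac{G_3(\mathbf t)-G_3(0)}{s_2}.
\end{aligned}
\end{equation}
Consider the three difference quotients in \eqref{Resc} as functions of
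$(X,Y,\kappa)$ on a bounded set. They vanish at the origin. Their second and
third derivatives are $O(|s_1|+|s_2|)$. By Step~2, their gradients converge
uniformly to $(\theta_0,0,0)$, $(0,1,0)$ and $(0,0,0)$. So they converge in
$C^3$ to $\theta_0X$, $Y$ and $0$, and \eqref{Resc} converges to $Q$ in
$C^3(\mathcal K\times J)$.

Fix $c$ small. Then property (Q) holds along the arc $m=m_c+u_cs_1\kappa$,
$\kappa\in J$, on which $B=\varepsilon>0$ and $D=\varepsilon b>0$. By
Corollary~\ref{Cor-Q}, we may replace this arc by a nearby $C^\infty$ arc.
\end{proof}

\subsection{Main result for BT points and proof of Theorem~\ref{Thm1}}
\label{Sec-5.5}

\begin{theorem}\label{Thm2}
Suppose that system \eqref{Gen} satisfies {\rm(H)}. For every sufficiently
small $d>0$ there is a smooth arc of parameters $(\Lambda,\sigma,\nu)$ with
\[
\Lambda/d=N_*+O(d),\qquad \sigma=\sigma_*+O(d),\qquad 0<\nu=O(d^3),
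\]
along which \eqref{Gen} has property {\rm(Q)}. This is a chaotic arc. The
horseshoes, stable limit cycles and strange attractors lie within $O(d)$ of
${\rm E}_*$.
\end{theorem}

\begin{proof}
Take the arc of Proposition~\ref{Prop-arc}, and apply
Proposition~\ref{Prop-red} with $\eta=d/D(\kappa)$. On a fixed compact set,
the resulting family differs from \eqref{Lim} by $O(d)$ in the $C^4$ norm in
$(x,y,z,\kappa)$. Corollary~\ref{Cor-Q} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}{\rm(ii)}]
The function $\phi=I/f$ now satisfies $\phi'(I_2)<0$ at some $I_2>0$. Since
$\phi$ stays positive, there is a first $I_3>I_2$ with
$\phi'(I_3)=\frac12\phi'(I_2)$. The mean value theorem gives
$I_*\in(I_2,I_3)$ with
\[
\phi'(I_*)<0<\phi''(I_*).
\]
For $g=kf(I)S$ and $h=\mu I$ we have
$\mathcal N=\mu\phi(I)/k+(1+\mu/\delta)I$. The fold condition and the trace at
a fold are therefore
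\begin{equation}\label{fold}
k=-\frac{\mu\delta}{\mu+\delta}\,\phi'(I),\qquad
{\rm Tr}=\frac{\mu^2}{\mu+\delta}\,\mathcal E(I)-\delta,
\end{equation}
where $\mathcal E=-f\phi'=If'/f-1$. Take $\sigma=\mu$, and let $k=k(\mu)>0$ be
given by \eqref{fold} with $I=I_*$. The fold then stays at $I_*$, and
$\mathcal N_{II}>0$ there. We have $\mathcal E(I_*)>0$, and
$\mu^2/(\mu+\delta)$ increases from $0$ to $\infty$ with positive derivative.
So ${\rm Tr}$ has a simple zero. Thus (H) holds, and Theorem~\ref{Thm2}
provides the arc.

The two statements about open sets follow from (C1) and (C2), because a
transverse homoclinic orbit, and any finite collection of hyperbolic limit
cycles, persist under perturbation. Finally, all small translates of the arc
in $\mathbb R^6$ have property (Q), and hence satisfy (C3). By Fubini's
theorem, a null set meets almost every translate in a set of $\kappa$ of
measure zero. So the parameters with a strange attractor do not form a null
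set.
\end{proof}

\subsection{Biological interpretation}\label{Sec-5.6}

The variable $z$ measures the size of the host population. Each outbreak, that
is, each passage along the loop, lowers the population slightly. Recruitment
restores it during the quiet period spent near the saddle. The length of that
period thus fixes the population at the next outbreak, which in turn fixes the
length of the next quiet period. At the flip this second dependence is not
monotone, and the return map acquires a fold.

Fatality is not the only reading of $\nu$. The quantity $M=\Lambda/d-N$
satisfies $\dot M=\nu I-dM$. So \eqref{SIRS} also describes a nonfatal disease
in which a fraction $\nu/(\mu+\nu)$ of recoveries gives lifelong immunity.

\section{Particular incidence and treatment functions}\label{Sec-6}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
For \eqref{LLI},
\[
\mathcal E(I)=p-1-\frac{q\alpha I^q}{1+\alpha I^q}.
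\]
This has the sign of $(f/I)'$, and it is positive somewhere exactly when
$p>1$. That proves the first claim.

If $\alpha,q>0$, then $\mathcal E'<0$ and $\mathcal E$ has range
$(p-1-q,\,p-1)$. By \eqref{range}, there is $I_*$ with
$\mathcal E(I_*)=\delta(\mu+\delta)/\mu^2>0$. At this point $\phi'<0$ and
\[
\phi''=\frac{\phi}{I^2}\bigl(\mathcal E^2+\mathcal E-I\mathcal E'\bigr)>0 .
\]
Take $\sigma=k$. By \eqref{fold}, both $k$ and ${\rm Tr}$ have nonzero
derivatives with respect to $I$ along the curve of folds, and ${\rm Tr}=0$ at
$I_*$. So (H) holds and Theorem~\ref{Thm2} applies.
\end{proof}

Theorem~\ref{Thm2} also covers two widely used models that are not of the
form \eqref{SIRS}. The first has the incidence rate of Liu, Hethcote and
Levin~\cite{LHL}. The second has mass action and the recovery term used for
saturated treatment~\cite{ZL} and for a limited number of hospital
beds~\cite{SZ}.

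\begin{proposition}\label{Prop-ex}
In each of the following cases, system \eqref{Gen} has a chaotic arc for every
sufficiently small $d>0$.
\begin{enumerate}
\item[{\rm(1)}] $g=kI^pS^n$, $h=\mu I$ and $\sigma=\mu$, where $p>1$ and
$k,n>0$.
\item[{\rm(2)}] $g=kIS$, $h=\mu I+\dfrac{rI}{1+\beta I}$ and $\sigma=k$, where
$\beta>0$, $\mu\ge\delta$ and $r\ge9\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to check (H).

(1) The function $\mathcal S=(\mu/k)^{1/n}I^{-(p-1)/n}$ has
$\mathcal S_{II}>0$, and $\mathcal S_I$ takes every negative value. So there
is a unique fold, it is nondegenerate, and it satisfies
$(p-1)\mathcal S/(nI)=(\mu+\delta)/\delta$. Since $g_S=n\mu I/\mathcal S$, we
get ${\rm Tr}=(p-1)\mu^2/(\mu+\delta)-\delta$. This has a simple zero in
$\mu$.

(2) With $\zeta=1+\beta I$, and up to a term independent of $I$,
\[
\mathcal N=\Bigl(1+\frac\mu\delta\Bigr)I
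+\frac r\zeta\Bigl(\frac1k-\frac1{\beta\delta}\Bigr).
\]
The folds are given by $k=\beta\delta r/\bigl(r+(\mu+\delta)\zeta^2\bigr)$.
Along them $dk/d\zeta\ne0$. Also $k<\beta\delta$, so $\mathcal N_{II}>0$. At a
fold,
\[
{\rm Tr}+\delta=\frac{r(\zeta-1)}{\zeta^2}\cdot
\frac{r+\mu\zeta^2}{r+(\mu+\delta)\zeta^2}.
\]
This expression vanishes at $\zeta=1$ and exceeds $r/9\ge\delta$ at
$\zeta=\frac32$. Using $(r+\mu\zeta^2)^2\ge4r\mu\zeta^2$, we find that its
logarithmic derivative is at least
\[
\frac1{\zeta-1}-\frac2\zeta-\frac{\delta}{2\mu\zeta},
\]
which is positive for $1<\zeta\le\frac32$. Hence ${\rm Tr}$ has a simple zero.
\end{proof}

\section{Conclusion and discussion}\label{Sec-7}

For the SIRS model with disease-induced death, one property of the incidence
function decides how many stable oscillations are possible. There are none if
the force of infection per infective, $kf(I)/I$, never increases. If it
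increases anywhere, there can be infinitely many, and there can be strange
attractors. No special choice of exponents is involved. A BT point of
codimension two creates a single limit cycle in the plane, but the same point
creates infinitely many once the two death rates are switched on. Both $\nu>0$
and $\delta>0$ are needed for chaos. If $\nu=0$, the limit sets lie in a
plane, and if $\delta=0$, the equations for $(S,I)$ form a planar system.

The result is an existence theorem. The attractors that we construct have
small amplitude and occupy thin parameter sets, and the proof gives no
explicit bound on how small $d$ must be. Numerical continuation of the flip
from $(A,B,D)\approx\varepsilon(5,1,3)$ would show how far it extends toward
realistic life spans. Our theorems also do not decide the conjecture
of~\cite{YTZ}, which concerns $\nu=0$. They show that no finite bound on the
number of limit cycles of the planar model can extend to $\nu>0$, even if the
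ratio $\nu/d$ is required to be as small as one likes.

\begin{thebibliography}{99}

\bibitem{AKS} M. Aguiar, B. Kooi, N. Stollenwerk, Epidemiology of dengue
fever: a model with temporary cross-immunity and possible secondary infection
shows bifurcations and chaotic behaviour in wide parameter regions, Math.
Model. Nat. Phenom. 3(4) (2008) 48--70.

\bibitem{AM} R.~M. Anderson, R.~M. May, Population biology of infectious
diseases: Part I, Nature 280 (1979) 361--367.

\bibitem{BRR} P.~G. Barrientos, J.~A. Rodr\'iguez, A. Ruiz-Herrera, Chaotic
dynamics in the seasonally forced SIR epidemic model, J. Math. Biol. 75 (2017)
1655--1668.

\bibitem{CS} V. Capasso, G. Serio, A generalization of the Kermack--McKendrick
deterministic epidemic model, Math. Biosci. 42 (1978) 43--61.

\bibitem{CR} J.~P.~S.~M. de Carvalho, A.~A. Rodrigues, Strange attractors in a
dynamical system inspired by a seasonally forced SIR model, Physica D 434
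(2022) 133268.

\bibitem{CZ} W. Cui, Y. Zhao, Saddle-node bifurcation and Bogdanov--Takens
bifurcation of a SIRS epidemic model with nonlinear incidence rate, J. Differ.
Equ. 384 (2024) 252--278.

\bibitem{DKO} F. Dumortier, H. Kokubu, H. Oka, A degenerate singularity
generating geometric Lorenz attractors, Ergodic Theory Dynam. Systems 15
(1995) 833--856.

\bibitem{GP} P. Glendinning, L.~P. Perry, Melnikov analysis of chaos in a
simple epidemiological model, J. Math. Biol. 35 (1997) 359--373.

\bibitem{Heth} H.~W. Hethcote, The mathematics of infectious diseases, SIAM
Rev. 42 (2000) 599--653.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, M. Shub, Invariant Manifolds, Lecture
Notes in Math. 583, Springer, 1977.

\bibitem{HKK} A.~J. Homburg, H. Kokubu, M. Krupa, The cusp horseshoe and its
bifurcations in the unfolding of an inclination-flip homoclinic orbit, Ergodic
Theory Dynam. Systems 14 (1994) 667--693.

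\bibitem{Hu} Z. Hu, P. Bi, W. Ma, S. Ruan, Bifurcations of an SIRS epidemic
model with nonlinear incidence rate, Discrete Contin. Dyn. Syst. B 15 (2011)
93--112.

\bibitem{IR} S. Ib\'a\~nez, J.~A. Rodr\'iguez, Shil'nikov configurations in
any generic unfolding of the nilpotent singularity of codimension three on
$\mathbb R^3$, J. Differ. Equ. 208 (2005) 147--175.

\bibitem{IY} Yu.~S. Il'yashenko, S.~Yu. Yakovenko, Finitely-smooth normal
forms of local families of diffeomorphisms and vector fields, Russian Math.
Surveys 46(1) (1991) 1--43.

\bibitem{Kor} A. Korobeinikov, Lyapunov functions and global stability for SIR
and SIRS epidemiological models with non-linear transmission, Bull. Math.
Biol. 68 (2006) 615--626.

\bibitem{LOK} A. Lahrouz, L. Omari, D. Kiouach, Global analysis of a
deterministic and stochastic nonlinear SIRS epidemic model, Nonlinear Anal.
Model. Control 16 (2011) 59--76.

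\bibitem{LYXL} J. Li, Y. Yang, Y. Xiao, S. Liu, A class of Lyapunov functions
and the global stability of some epidemic models with nonlinear incidence, J.
Appl. Anal. Comput. 6 (2016) 38--46.

\bibitem{LHL} W.-M. Liu, H.~W. Hethcote, S.~A. Levin, Dynamical behavior of
epidemiological models with nonlinear incidence rates, J. Math. Biol. 25
(1987) 359--380.

\bibitem{LLI} W.-M. Liu, S.~A. Levin, Y. Iwasa, Influence of nonlinear
incidence rates upon the behavior of SIRS epidemiological models, J. Math.
Biol. 23 (1986) 187--204.

\bibitem{Lu} M. Lu, J. Huang, S. Ruan, P. Yu, Global dynamics of a
susceptible-infectious-recovered epidemic model with a generalized nonmonotone
incidence rate, J. Dyn. Differ. Equ. 33 (2021) 1625--1661.

\bibitem{MV} L. Mora, M. Viana, Abundance of strange attractors, Acta Math.
171 (1993) 1--71.

\bibitem{Nau} V. Naudot, Strange attractor in the unfolding of an
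inclination-flip homoclinic orbit, Ergodic Theory Dynam. Systems 16 (1996)
1071--1086.

\bibitem{New} S.~E. Newhouse, The abundance of wild hyperbolic sets and
non-smooth stable sets for diffeomorphisms, Publ. Math. IH\'ES 50 (1979)
101--151.

\bibitem{PT} J. Palis, F. Takens, Hyperbolicity and Sensitive Chaotic Dynamics
at Homoclinic Bifurcations, Cambridge University Press, 1993.

\bibitem{Rob} C. Robinson, Bifurcation to infinitely many sinks, Comm. Math.
Phys. 90 (1983) 433--459.

\bibitem{RW} S. Ruan, W. Wang, Dynamical behavior of an epidemic model with a
nonlinear incidence rate, J. Differ. Equ. 188 (2003) 135--163.

\bibitem{SZ} C. Shan, H. Zhu, Bifurcations and complex dynamics of an SIR
model with the impact of the number of hospital beds, J. Differ. Equ. 257
(2014) 1662--1688.

\bibitem{Tak} F. Takens, Partially hyperbolic fixed points, Topology 10 (1971)
133--147.

\bibitem{Tang} Y. Tang, D. Huang, S. Ruan, W. Zhang, Coexistence of limit
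cycles and homoclinic loops in a SIRS model with a nonlinear incidence rate,
SIAM J. Appl. Math. 69 (2008) 621--639.

\bibitem{Ter} D. Terman, Chaotic spikes arising from a model of bursting in
excitable membranes, SIAM J. Appl. Math. 51 (1991) 1418--1450.

\bibitem{WCL} H. Wang, X. Chen, W. Li, S. Liu, H. Li, Multicycle dynamics and
high-codimension bifurcations in SIRS epidemic models with cubic psychological
saturated incidence, arXiv:2508.03206 (2025).

\bibitem{WY1} Q. Wang, L.-S. Young, Nonuniformly expanding 1D maps, Comm.
Math. Phys. 264 (2006) 255--282.

\bibitem{WY} Q. Wang, L.-S. Young, Toward a theory of rank one attractors,
Ann. of Math. 167 (2008) 349--480.

\bibitem{WW} X. Wang, K. Wu, Bifurcation analysis for a SIRS model with a
nonlinear incidence rate, arXiv:2510.27292 (2025).

\bibitem{WH} S. Wiggins, P. Holmes, Homoclinic orbits in slowly varying
oscillators, SIAM J. Math. Anal. 18 (1987) 612--629.

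\bibitem{Young} L.-S. Young, What are SRB measures, and which dynamical
systems have them?, J. Stat. Phys. 108 (2002) 733--754.

\bibitem{YTZ} P. Yu, W. Tang, Y. Zeng, A codimension-5 Hopf bifurcation
yielding 5 limit cycles in a SIRS epidemic model with nonlinear incidence
rate, arXiv:2609.38874 (2026).

\bibitem{ZL} X. Zhang, X. Liu, Backward bifurcation of an epidemic model with
saturated treatment function, J. Math. Anal. Appl. 348 (2008) 433--443.

\end{thebibliography}
\end{document}
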